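\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\def\tr{\mathop{\rm tr }\nolimits}
\def\diag{\mathop{\rm diag }\nolimits}
\def\Her{\mathop{\rm Her }\nolimits}
\def\1{{\bf 1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{prp}{Proposition}
\newtheorem*{sethm}{Spectral Excess Theorem}
\newtheorem*{uthm}{Uniqueness Theorem}

\begin{document}
\title{A spectral characterization of the Hermitian dual polar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\noindent {\footnotesize {\bf Abstract} We prove that the Hermitian dual polar
graph ${}^2A_{2d-1}(q)$ is determined by its spectrum for every prime power $q$
and every diameter $d\ge 3$, and that the same holds for the Hermitian forms
graphs over the field with four elements. For a wide class of $Q$-polynomial
distance-regular graphs, which contains all classical families, we prove that a
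cospectral graph is distance-regular as soon as it is $2$-walk-regular.\\
}

\section{Introduction}\label{intro}

Let $q$ be a prime power. The Hermitian dual polar graph ${}^2A_{2d-1}(q)$ has
as vertices the $d$-dimensional totally isotropic subspaces of a nondegenerate
Hermitian space of dimension $2d$ over $\mathbb{F}_{q^2}$, two of them being
adjacent when they meet in dimension $d-1$. The Hermitian forms graph
$\Her(d,q^2)$ has as vertices the $d\times d$ Hermitian matrices over
$\mathbb{F}_{q^2}$, two of them being adjacent when their difference has rank
one. Both graphs are distance-regular with diameter $d$.

We shall prove that, for $d\ge3$, the graphs ${}^2A_{2d-1}(q)$ and $\Her(d,4)$
are determined by their spectrum. For the dual polar graphs much less
information is needed. The distinct eigenvalues and the multiplicity of the
smallest one single out ${}^2A_{2d-1}(q)$ among all connected graphs, regular or
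not.

Distance-regularity can rarely be read off from the spectrum. There are graphs
that are not distance-regular but are cospectral with the cubes \cite{Ho}, with
many other Hamming graphs, and with Johnson, Grassmann, doubled Odd and doubled
Grassmann graphs \cite{DHKS}. The positive results are listed in
\cite[Proposition 10.1]{DKT}. Most of them concern a fixed diameter, such as the
one on $H(3,q)$ in \cite{BDK}, or require $c_i=1$ for nearly all $i$. The
exception is the theorem of Huang and Liu \cite{HL} on generalized odd graphs.
Van Dam and Haemers \cite{DH11} explained it by their odd-girth theorem: a
connected regular graph with $d+1$ distinct eigenvalues and odd-girth $2d+1$ is
distance-regular. Regularity was later shown to be superfluous \cite{LW,DF}. To
our knowledge, the odd-girth condition and the polygons account for all
published families of distance-regular graphs of unbounded diameter that are
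determined by their spectrum, and no such family is a $q$-analogue.

The odd-girth theorem rests on the fact that a number of closed walks cannot be
negative. Our proofs rest on the dual fact that a Krein parameter cannot be
negative, in a form that is valid for arbitrary graphs. The method applies to
$Q$-polynomial distance-regular graphs in general. We show that a graph
cospectral with any of the classical distance-regular graphs is distance-regular
if it is {\em $2$-walk-regular}, which means that for vertices at distance at
most two, the number of walks of each length between them depends only on their
distance. Earlier results of this type need regularity up to distance $d-1$, or
$d-2$ in the bipartite case; see \cite{Ha,DDFGG}.

Several ingredients are known for graphs that are assumed to be
distance-regular. For strongly regular graphs, the bound in Section~\ref{bound}
is the Krein condition, whose equality case was studied by Cameron, Goethals and
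Seidel \cite{CGS}. For distance-regular graphs, equality is related to the light
tails of Juri\v{s}i\'c, Terwilliger and \v{Z}itnik \cite{JTZ}, which Koolen and
Qiao \cite{KQ} used to characterize Hermitian dual polar graphs. The polynomial
$P$ below, and the matrix relations that we derive from it, come from
Terwilliger's work on the $Q$-polynomial property \cite{Tineq,Ttri}. What is new
here is that these relations can be forced by the spectrum.

Standard facts on distance-regular graphs can be found in \cite{BCN,DKT}, and
\cite{DH03} surveys graphs that are determined by their spectrum. We recall that
the spectrum tells whether a graph is both regular and connected, and that
cospectral distance-regular graphs have the same intersection array. We need two
further results. The first is due to Fiol and Garriga \cite{FG}, and the second
to Ivanov and Shpectorov \cite{IS1,IS2} and Terwilliger \cite{Tkite}.

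\begin{sethm}
For a connected regular graph with $d+1$ distinct eigenvalues, let
$\overline{k_d}$ be the average number of vertices at distance $d$ from a
vertex. There is a number, depending only on the spectrum, such that the graph
is distance-regular precisely when $\overline{k_d}$ equals this number.
\end{sethm}

\begin{uthm}
For $d\ge 3$, each of ${}^2A_{2d-1}(q)$ and $\Her(d,q^2)$ is the only
distance-regular graph with its intersection array.
\end{uthm}

\section{The multiplicity bound}\label{bound}

Throughout, $\Gamma$ is a connected graph on $n\ge2$ vertices with adjacency
matrix $A$ and largest eigenvalue $k$. We write $M\circ N$ for the entrywise
product of two matrices, $\langle M,N\rangle$ for the sum of the entries of
$M\circ N$, and $J$ for the all-ones matrix. We use that $M\circ N$ is positive
semidefinite if $M$ and $N$ are, and that in this case
$\langle M,N\rangle\ge0$, with equality only if $MN=O$.

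Let $\alpha$ be the positive unit eigenvector for $k$. Take an eigenvalue
$\theta\ne k$ with multiplicity $m$, let $E$ be the orthogonal projection onto
its eigenspace, and define the positive semidefinite matrix $X$ by
$$X_{yz}=\frac{E_{yz}}{m\,\alpha_y\alpha_z}.$$
If $\Gamma$ is regular, then $X=\frac nm E$, so that $AX=\theta X$, $\tr X=n$
and $X^2=\frac nm X$.

\begin{lem}\label{krein}
Let $\lambda<k$ be an upper bound for the eigenvalues of $\Gamma$ other than
$k$. Then
$$m(\theta^2-k\lambda)\le k(k-\lambda).$$
If equality holds, then $X_{yy}=1$ for all $y$, and $X_{yz}=\theta/k$ for all
adjacent $y,z$. If moreover $\Gamma$ is regular, then
\begin{equation}\label{light}
A(X\circ X)=\lambda\, X\circ X+\frac{k-\lambda}{m}J.
\end{equation}
\end{lem}

\begin{proof}
The matrix $K$ with entries $E_{yz}^2/(\alpha_y\alpha_z)$ is positive
semidefinite, and $\alpha^\top K\alpha=\tr E^2=m$. The matrix
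$\lambda I+(k-\lambda)\alpha\alpha^\top-A$ is positive semidefinite too, so
\begin{equation}\label{upper}
\langle K,A\rangle\le\lambda\tr K+(k-\lambda)m.
\end{equation}
By the Cauchy--Schwarz inequality, every vertex $y$ satisfies
\begin{equation}\label{cs}
\theta^2E_{yy}^2=\Big(\sum_{z\sim y}E_{yz}\Big)^2\le
\Big(\sum_{z\sim y}\alpha_z\Big)\sum_{z\sim y}\frac{E_{yz}^2}{\alpha_z}
=k\alpha_y^2\sum_{z\sim y}K_{yz}.
\end{equation}
Dividing by $\alpha_y^2$ and summing gives
$\theta^2\tr K\le k\langle K,A\rangle$. Together with (\ref{upper}) this yields
$(\theta^2-k\lambda)\tr K\le k(k-\lambda)m$. Finally,
$\tr K=\sum_yE_{yy}^2/\alpha_y^2\ge(\tr E)^2=m^2$, again by Cauchy--Schwarz. The
bound follows, since it is trivial if $\theta^2\le k\lambda$.

If the bound is attained, then all these inequalities are equalities. The last
one gives $E_{yy}=m\alpha_y^2$. Equality in (\ref{cs}) means that
$E_{yz}/\alpha_z$ is the same for all neighbors $z$ of $y$, and its value is
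then $\theta E_{yy}/(k\alpha_y)$. This proves the claims on $X$. Equality in
(\ref{upper}) gives $AK=\lambda K+(k-\lambda)\alpha\alpha^\top K$. In the
regular case $K$ is a multiple of $X\circ X$, whose column sums are
$\frac nmX_{zz}=\frac nm$, and we obtain (\ref{light}).
\end{proof}

We also need a substitute for the Krein parameters. Let $E_j$ be the projection
onto the eigenspace $V_j$ of an eigenvalue $\theta_j$, and put
$$\kappa_{jl}=\langle X,E_j\circ E_l\rangle .$$
For a vector $f$ we always write $F=\diag(f)$. If $X=\sum_f ff^\top$, then
$\kappa_{jl}$ is the sum over these $f$ of the squared Frobenius norms of
$E_jFE_l$. Hence $\kappa_{jl}\ge0$, and $\kappa_{jl}=0$ if and only if
$E_jFE_l=O$ for all $f$ in the column space of $X$. For any polynomial
$p(x,x')=\sum p_{ab}x^ax'^b$, the spectral decomposition of $A$ gives
\begin{align}
\sum_{j,l}p(\theta_j,\theta_l)\kappa_{jl}
 &=\sum_{a,b}p_{ab}\langle X,A^a\circ A^b\rangle,\label{sum}\\
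\sum_{j,l}p(\theta_j,\theta_l)E_jFE_l&=\sum_{a,b}p_{ab}A^aFA^b.\label{op}
\end{align}
If $p$ has small degree, then the right side of (\ref{sum}) involves only
vertices that are close to each other. If it vanishes, and $p$ is nonnegative on
all pairs of eigenvalues, then (\ref{op}) turns this into a matrix identity.

\section{The eigenvalue characterization}\label{dualpolar}

Fix a prime power $q$ and an integer $d\ge3$. For all integers $i$, put
$$[i]=\frac{q^{2i}-1}{q^2-1},\qquad \eta_i=q[d-i]-[i].$$
The sequence $(\eta_i)$ is strictly decreasing. By \cite[Section 9.4]{BCN}, the
distinct eigenvalues of ${}^2A_{2d-1}(q)$ are $\eta_0,\eta_1,\dots,\eta_d$, and
the multiplicity of $\eta_d$ is
$$m^*=\frac{q(q^{2d-1}+1)}{q+1}.$$

Now let $\Gamma$ be any connected graph whose largest eigenvalue is $k=\eta_0$,
whose eigenvalues all belong to $\{\eta_0,\dots,\eta_d\}$, and which has
$\theta=\eta_d=-k/q$ as an eigenvalue, with multiplicity $m$. We have
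$$\frac{\theta^2}{k}-\eta_1=\frac{q+1}q\qquad\mbox{and}\qquad
k-\eta_1=q^{2d-1}+1,$$
so Lemma~\ref{krein} with $\lambda=\eta_1$ says that $m\le m^*$. From here on,
suppose that $m=m^*$. Then $X$ equals $1$ on the diagonal and $-1/q$ on the
edges.

Consider the symmetric polynomial
$$P(x,x')=x^2+(q+q^{-1})xx'+x'^2+(1+q^{-1})(x+x')-(1-q^{-2})k.$$

\begin{lem}\label{nonneg}
We have $P(\eta_i,\eta_h)\ge0$ for all integers $i$ and $h$.
\end{lem}

\begin{proof}
For all integers $j$, define
$$\theta_j=-\frac{(-q)^{2d+1-j}+(-q)^j}{q^2-1}-\frac1{q+1}.$$
Then $\theta_{2i}=\eta_i$ and $\theta_{2i+1}=\eta_{d-i}$, and
$$\theta_{j-1}+\theta_{j+1}=-(q+q^{-1})\theta_j-(1+q^{-1}).$$
The right side is the sum of the two roots of $P(\theta_j,x')$. Substitution
shows that $P(\theta_0,\theta_1)=P(k,-k/q)=0$. By induction in both directions,
using the symmetry of $P$, we find
$$P(\theta_j,x')=(x'-\theta_{j-1})(x'-\theta_{j+1})\quad\mbox{for all } j.$$
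Since $\theta_{j-1}$ and $\theta_{j+1}$ are consecutive terms of the monotone
sequence $(\eta_i)$, no $\eta_h$ lies strictly between them.
\end{proof}

We apply (\ref{sum}) to $P$. Let $\overline k$ be the average valency of
$\Gamma$. By what we know about $X$,
$$\langle X,I\rangle=n,\quad \langle X,A\circ I\rangle=0,\quad
\langle X,A^2\circ I\rangle=n\overline k,\quad
\langle X,A\circ A\rangle=-n\overline k/q.$$
So the right side of (\ref{sum}) equals $n(1-q^{-2})(\overline k-k)$. In every
graph $\overline k\le k$, with equality only for regular graphs. On the other
hand, every term on the left side is nonnegative by Lemma~\ref{nonneg}.
Therefore $\Gamma$ is regular, and every term on the left vanishes. By
(\ref{op}), each column $f$ of $X$ now satisfies
\begin{equation}\label{aw}
A^2F+(q+q^{-1})AFA+FA^2+(1+q^{-1})(AF+FA)-(1-q^{-2})kF=O.
\end{equation}

Put $u_r=(-q)^{-r}$. We claim that $X_{yz}=u_r$ whenever $y$ and $z$ are at
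distance $r$. This is known for $r\le1$. For $r\ge2$, let $f$ be column $y$ of
$X$, multiply (\ref{aw}) on the left by $A^{r-2}$, and take the $(y,z)$-entry.
Only the first three terms contribute, and we get
$$\sum\big(f(v_r)+(q+q^{-1})f(v_{r-1})+f(v_{r-2})\big)=0,$$
where the sum is over all shortest paths $y=v_0,v_1,\dots,v_r=z$. By induction,
$f(v_{r-1})=u_{r-1}$ and $f(v_{r-2})=u_{r-2}$ on each of these paths. Hence
$f(z)=-(q+q^{-1})u_{r-1}-u_{r-2}=u_r$, as claimed.

Finally, let $z$ be at distance $r$ from $y$, where $1\le r\le d$. Let $c$, $a$
and $b$ be the numbers of neighbors of $z$ at distance $r-1$, $r$ and $r+1$ from
$y$. Regularity, the equation $AX=\theta X$, and (\ref{light}) give
\begin{align*}
c+a+b&=k,\\
cu_{r-1}+au_r+bu_{r+1}&=\theta u_r,\\
cu_{r-1}^2+au_r^2+bu_{r+1}^2&=\eta_1u_r^2+(k-\eta_1)/m^*.
\end{align*}
This Vandermonde system has a unique solution. The graph ${}^2A_{2d-1}(q)$
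satisfies all our assumptions, so the solution consists of its intersection
numbers $c_r,a_r,b_r$. In particular $b=0$ for $r=d$. Thus $\Gamma$ is
distance-regular with the intersection array of ${}^2A_{2d-1}(q)$, and the
uniqueness theorem gives our first main result.

\begin{thm}\label{main}
Let $q$ be a prime power and $d\ge3$. Let $\Gamma$ be a connected graph with
largest eigenvalue $\eta_0$, all of whose eigenvalues belong to
$\{\eta_0,\dots,\eta_d\}$. Then the multiplicity of $\eta_d$ is at most
$q(q^{2d-1}+1)/(q+1)$, with equality if and only if $\Gamma$ is isomorphic to
${}^2A_{2d-1}(q)$.
\end{thm}

\begin{cor}
For every prime power $q$ and every $d\ge3$, the Hermitian dual polar graph
${}^2A_{2d-1}(q)$ is determined by its spectrum.
\end{cor}

\section{The local characterization}\label{local}

Now let $\Delta$ be a distance-regular graph with diameter $d\ge3$, valency $k$
and intersection numbers $a_r,b_r,c_r$. Suppose that $\Delta$ is $Q$-polynomial
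with respect to the ordering $k=\theta_0,\theta_1,\dots,\theta_d$ of its
eigenvalues. This means that the Krein parameter $q_{1j}^l$ is zero for
$|j-l|>1$ and nonzero for $|j-l|=1$. We assume that the ordering is either {\em
decreasing}, that is, $\theta_0>\theta_1>\dots>\theta_d$, or {\em alternating},
by which we mean that
$$\theta_0>\theta_2>\theta_4>\dots>\theta_5>\theta_3>\theta_1
\qquad\mbox{and}\qquad\theta_1+\theta_2<0.$$
Every graph with classical parameters $(d,b,\alpha,\beta)$, where $b\ge1$, has a
decreasing ordering \cite[Section 8.4]{BCN}. This covers the Hamming, Johnson,
Grassmann, dual polar and half dual polar graphs, and the bilinear, alternating
and quadratic forms graphs. The Hermitian forms graph $\Her(d,q^2)$ has the
alternating ordering $\theta_j=((-q)^{2d-j}-1)/(q+1)$. The odd polygons, the Odd
graphs and the folded $(2d+1)$-cubes have alternating orderings as well.

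Let $\Gamma$ be cospectral with $\Delta$, so that it is connected and
$k$-regular. We take $\theta=\theta_1$, so $X=\frac nmE_1$ has column space
$V_1$. In $\Delta$, the corresponding matrix has a constant value $u_r$ on pairs
at distance $r$, and $1=u_0,u_1,\dots,u_d$ are distinct by the $Q$-polynomial
property. We have $u_1=\theta_1/k$ and $kb_1u_2=\theta_1^2-a_1\theta_1-k$.

By Leonard's theorem (see \cite[Section 8.1]{BCN}), there are real numbers
$\beta$ and $\gamma$ with $\theta_{j-1}+\theta_{j+1}=\beta\theta_j+\gamma$ for
$0<j<d$. We now put
$$P(x,x')=x^2-\beta xx'+x'^2-\gamma(x+x')-\rho,$$
where $\rho$ is chosen such that $P(\theta_0,\theta_1)=0$. As in
Lemma~\ref{nonneg}, it follows that
\begin{equation}\label{roots}
P(\theta_j,x')=(x'-\theta_{j-1})(x'-\theta_{j+1})\qquad(0<j<d).
\end{equation}

\begin{lem}\label{tri}
Suppose that $\langle X,A^a\circ A^b\rangle$ has the same value in $\Gamma$ as
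in $\Delta$ whenever $a+b\le4$. Then $E_jFE_l=O$ for all $f\in V_1$ and all
$j,l$ with $|j-l|>1$.
\end{lem}

\begin{proof}
We apply (\ref{sum}) to $p=(x-x')^2P(x,x')$. By (\ref{roots}),
$p(\theta_j,\theta_l)=0$ if $|j-l|\le1$. In $\Delta$, the number $\kappa_{jl}$
is a multiple of $q_{1j}^l$, so both sides of (\ref{sum}) vanish there. By our
hypothesis they vanish in $\Gamma$ too.

Let $|j-l|>1$. If $\{j,l\}=\{0,d\}$, then
$\kappa_{jl}=\frac1n\langle X,E_d\rangle=0$. Otherwise we may assume that
$0<j<d$. In both types of ordering, no eigenvalue other than possibly $\theta_j$
lies strictly between $\theta_{j-1}$ and $\theta_{j+1}$. So
$p(\theta_j,\theta_l)>0$ by (\ref{roots}). As all $\kappa_{jl}$ are nonnegative,
we conclude that $\kappa_{jl}=0$ whenever $|j-l|>1$.
\end{proof}

The next lemma is the heart of this section. It shows that the entries of $X$ at
distance at most two control the whole graph.

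\begin{lem}\label{two}
If $X_{yz}=u_r$ for all vertices $y,z$ of $\Gamma$ at distance $r\le2$, then
$\Gamma$ is distance-regular.
\end{lem}

\begin{proof}
If an edge lies in $a$ triangles, then the corresponding entry of
$AX=\theta_1X$ reads $1+au_1+(k-1-a)u_2=\theta_1u_1$. Since $u_1\ne u_2$, this
forces $a=a_1$. Therefore
\begin{align*}
\langle X,A^b\circ I\rangle&=\tr A^b,\qquad
\langle X,A^b\circ A\rangle=u_1\tr A^{b+1},\\
\langle X,A^2\circ A^2\rangle&=nk^2+u_1nka_1^2+u_2(\tr A^4-nk^2-nka_1^2).
\end{align*}
The same formulas hold in $\Delta$, so Lemma~\ref{tri} applies. By (\ref{op})
with $p=(x-x')P(x,x')$, every $f\in V_1$ satisfies
$$A^3F-(\beta+1)(A^2FA-AFA^2)-FA^3=\gamma(A^2F-FA^2)+\rho(AF-FA).$$
Let $y$ and $z$ be at distance $r\ge3$, and let $f$ be column $y$ of $X$.
Multiplying on the left by $A^{r-3}$ and taking the $(y,z)$-entry, we obtain
$$\sum\Big(f(v_r)-(\beta+1)\big(f(v_{r-1})-f(v_{r-2})\big)-f(v_{r-3})\Big)=0,$$
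where the sum is over the shortest paths $y=v_0,\dots,v_r=z$. This identity also
holds in $\Delta$, where it is a recurrence for the $u_r$. The diameter of
$\Gamma$ is at most $d$, so induction on $r$ shows that
$$X=\sum_{r=0}^du_rA_r,$$
where $A_r$ is the distance-$r$ matrix of $\Gamma$ (possibly zero).

We now compute $\overline{k_d}$. Put
$\pi_l=\prod_{j\ne l}(\theta_l-\theta_j)$ and
$\pi^*_r=\prod_{s\ne r}(u_r-u_s)$. Recall that a vector annihilated by a
$d\times(d+1)$ Vandermonde matrix is unique up to a scalar factor. For $j<d$ we
have
$$\sum_{l=0}^d\theta_l^j\langle E_l,A_d\rangle=\langle A^j,A_d\rangle=0,$$
so $\pi_l\langle E_l,A_d\rangle$ does not depend on $l$. Dually, the columns of
the $j$-th entrywise power of $X$ have the form $F^j\1$ with $f\in V_1$. By
Lemma~\ref{tri} they lie in $V_0+\dots+V_j$. For $j<d$ they are therefore
orthogonal to $V_d$, which gives
$$\sum_{r=0}^du_r^j\langle E_d,A_r\rangle=0.$$
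So $\pi^*_r\langle E_d,A_r\rangle$ does not depend on $r$. Since
$\langle E_d,A_0\rangle$ is the multiplicity $m_d$ of $\theta_d$, we arrive at
$$\overline{k_d}=\langle E_0,A_d\rangle
=\frac{\pi_d}{\pi_0}\langle E_d,A_d\rangle
=\frac{\pi_d\,\pi^*_0}{\pi_0\,\pi^*_d}\,m_d.$$
The same computation is valid for $\Delta$. Hence the two graphs have the same
value of $\overline{k_d}$, and $\Gamma$ is distance-regular by the spectral
excess theorem.
\end{proof}

It remains to find situations in which the hypothesis of Lemma~\ref{two} holds.
We treat three of them.

First, let $\Gamma$ be $2$-walk-regular. Being a polynomial in $A$, the matrix
$X$ is then constant on the pairs at distance $r$, for $r=0,1,2$. The first two
constants are $1$ and $u_1$, because $\tr X=n$ and $AX=\theta_1X$. Each edge
lies in $a_1$ triangles, as we see from $\tr A^3$. The entry of $AX=\theta_1X$
at an edge now shows that the third constant is $u_2$.

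Second, let $\Gamma$ be {\em edge-regular}, that is, let all edges lie in the
same number of triangles. This number is again $a_1$. The matrix
$B=A^2-a_1A-kI$ is then positive on the pairs at distance two and zero
elsewhere. It has row sums $kb_1$, and $Bf=kb_1u_2f$ for $f\in V_1$. Put
$$W=(A-\theta_1I)(A-\theta_2I),\qquad w=(k-\theta_1)(k-\theta_2)>0,\qquad
t=a_1-\theta_1-\theta_2,$$
so that $W=B+tA+(k+\theta_1\theta_2)I$. For $f\in V_1$ and any vertex $y$,
expanding the squares shows that
\begin{equation}\label{squares}
\begin{split}
\sum_zW_{yz}f(z)^2=sf(y)^2&+\sum_zB_{yz}\big(f(z)-u_2f(y)\big)^2\\
&+t\sum_{z\sim y}\big(f(z)-u_1f(y)\big)^2,
\end{split}
\end{equation}
where $s=kb_1u_2^2+tku_1^2+k+\theta_1\theta_2$. To evaluate $s$, we apply this
in $\Delta$ with $f$ equal to column $y$ of $X$. There the two sums of squares
vanish. The vector $f\circ f$ lies in $V_0+V_1+V_2$ and has mean $1/m$, so the
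left side is $w/m$. Hence $s=w/m$.

Suppose in addition that the ordering is alternating. Then $t>0$. Applying
(\ref{squares}) to column $y$ of $X$ and summing over $y$, we get
$$\langle W,X\circ X\rangle\ge\frac wm\sum_yX_{yy}^2\ge\frac{wn}m.$$
On the other hand, all eigenvalues except $k$ lie in $[\theta_1,\theta_2]$, so
$\frac wnJ-W$ is positive semidefinite. Consequently
$$\langle W,X\circ X\rangle\le\frac wn\langle J,X\circ X\rangle=\frac{wn}m.$$
Equality holds throughout. So $X_{yy}=1$ for all $y$, and all the squares in the
two sums in (\ref{squares}) vanish. This is the hypothesis of Lemma~\ref{two}.

Third, let the ordering be alternating and let $q_{11}^1=0$, with no condition
on $\Gamma$. In $\Delta$, the matrix $X\circ X-\frac1mJ$ is a multiple of $E_2$,
so (\ref{light}) holds there with $\lambda=\theta_2$. Its diagonal says that
$m(\theta_1^2-k\theta_2)=k(k-\theta_2)$. As $\theta_2$ is the second largest
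eigenvalue, $\Gamma$ attains the bound of Lemma~\ref{krein}. So in $\Gamma$ we
have $X_{yy}=1$, $X_{yz}=u_1$ on the edges, and (\ref{light}). It follows that
$\langle A^2,X\circ X\rangle$, $\langle A^2,X\rangle$ and
$\langle A^2,J\rangle$ have the same values as in $\Delta$, and hence so does
$$\sum_{y,z}(A^2)_{yz}(X_{yz}-u_2)^2.$$
In both graphs the pairs at distance at most one contribute
$nk(1-u_2)^2+(u_1-u_2)^2\tr A^3$. The pairs at distance two contribute nothing
in $\Delta$, and therefore nothing in $\Gamma$. So $X_{yz}=u_2$ for these pairs,
and Lemma~\ref{two} applies once more.

A graph cospectral with a triangle-free graph is triangle-free, and in
particular edge-regular. We have thus proved our second main result.

\begin{thm}\label{general}
Let $\Delta$ be a distance-regular graph with diameter at least three that has a
decreasing or an alternating $Q$-polynomial ordering. A graph $\Gamma$
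cospectral with $\Delta$ is distance-regular in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\Gamma$ is $2$-walk-regular;
\item[\rm(ii)] the ordering is alternating and $\Gamma$ is edge-regular;
\item[\rm(iii)] the ordering is alternating, and $\Delta$ has $a_1=0$ or
$q_{11}^1=0$.
\end{itemize}
\end{thm}

\noindent Part (iii) contains the results of Huang and Liu for the Odd graphs
and the folded $(2d+1)$-cubes of diameter at least three, with a proof that uses
only the absence of triangles in place of the odd-girth. The Hermitian forms
graph $\Her(d,q^2)$ has $a_1=q-2$, so the uniqueness theorem yields the
following.

\begin{cor}
For $d\ge3$, the Hermitian forms graph $\Her(d,4)$ is determined by its
spectrum. For every prime power $q$, the graph $\Her(d,q^2)$ is the only
edge-regular graph with its spectrum.
\end{cor}

\noindent We do not know whether edge-regularity can be dropped here for $q>2$,
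nor whether the other dual polar graphs are determined by their spectrum. In
part (i) of Theorem~\ref{general}, distance two cannot be replaced by distance
one: the Hoffman graph \cite{Ho} is $1$-walk-regular and cospectral with the
$4$-cube, but not distance-regular. It may be enough, however, to ask that the
number of common neighbors be constant on edges and on pairs at distance two. In
diameter three this follows from a theorem of Haemers \cite{Ha}. We can prove it
in every diameter when there are no short odd cycles, which covers the bipartite
dual polar graphs.

\begin{prp}
Let $\Delta$ have diameter at least three, a decreasing $Q$-polynomial ordering,
and $a_1=a_2=0$. Let $\Gamma$ be cospectral with $\Delta$, and suppose that all
pairs of vertices of $\Gamma$ at distance two have equally many common
neighbors. Then $\Gamma$ is distance-regular.
\end{prp}

\begin{proof}
The graph $\Gamma$ has no triangles, and $\tr A^4$ shows that the number of
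common neighbors is $c_2$. So $B=A^2-kI=c_2A_2$. For $a+b\le4$, the matrix
$A^a\circ A^b$ is now the same linear combination of $I$, $A$ and $A^2$ as in
$\Delta$, and Lemma~\ref{tri} applies. Hence $f\circ f\in V_0+V_1+V_2$ for
$f\in V_1$, and the left side of (\ref{squares}) equals $w\|f\|^2/n$.

Fix a vertex $y$. Let $\delta$ be the restriction of $f-u_1f(y)\1$ to the
neighbors of $y$, and let $\varepsilon$ be the restriction of $f-u_2f(y)\1$ to
the vertices at distance two from $y$. Then (\ref{squares}) becomes
\begin{equation}\label{last}
\frac wn\|f\|^2=\frac wmf(y)^2+c_2\|\varepsilon\|^2+t\|\delta\|^2.
\end{equation}
Let $N$ be the block of $A$ between these two sets of vertices, so that
$NN^\top=(k-c_2)I+(c_2-1)J$. From $Af=\theta_1f$ we get $\delta^\top\1=0$ and
$N\varepsilon=\theta_1\delta$. By Cauchy--Schwarz applied to $N^\top\delta$ and
$\varepsilon$,
$$c_2\|\varepsilon\|^2+t\|\delta\|^2\ge g\|\delta\|^2,\qquad\mbox{where }
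g=\frac{c_2\theta_1^2}{k-c_2}+t,$$
with equality if $\varepsilon$ is a multiple of $N^\top\delta$.

To see that $g>0$, we work in $\Delta$ and let $f$ be the difference of the
columns of $X$ at two neighbors $v\ne v'$ of $y$. Then $f(y)=0$ and
$\delta=(1-u_2)(e_v-e_{v'})$, where $e_v$ is the unit vector at $v$. Because
$a_2=0$, we also have $\varepsilon=(u_1-u_3)N^\top(e_v-e_{v'})$. So (\ref{last})
gives $g\|\delta\|^2=w\|f\|^2/n>0$.

Back in $\Gamma$, let $f$ be column $y$ of $X$. Then
$\|f\|^2=\frac nmX_{yy}$, so (\ref{last}) shows that $X_{yy}\ge X_{yy}^2$. Since
$\tr X=n$, all $X_{yy}$ equal $1$. Now (\ref{last}) forces first $\delta=0$ and
then $\varepsilon=0$, and Lemma~\ref{two} completes the proof.
\end{proof}

\end{document}
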